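\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\vals}{\mathbf{v}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\prices}{\mathbf{p}}
\DeclareMathOperator{\EFO}{EFO}
\DeclareMathOperator{\STS}{STS}
\DeclareMathOperator{\CCEPE}{CCEPE}

\begin{document}

\title{Mechanism Design via\\Sampling and Lottery Tickets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Ha and Hartline~\cite{HH11} state that every downward-closed
permutation environment has an incentive compatible mechanism whose
revenue is a $30.4$-approximation to the envy-free benchmark.  Later
papers shortened the argument and improved the
constant~\cite{HH12,DHH13,CGL14}.  The shortest of these proofs still
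rest on the \emph{profit extractor} of~\cite{HH11}, and through it on
ironed virtual values and Myerson's payment identity.  They also need
a second auction to collect revenue from the top agents.  We give a
proof that uses none of these and works directly from the inequalities
that define envy-freedom.

The mechanism is a sale at posted prices.  Set aside a random sample
of about a quarter of the agents, and compute the best envy-free
outcome for the sample.  This outcome gives each sampled agent a
probability of service and a price.  Print each such pair on a
\emph{lottery ticket}, and sell the tickets to the other agents, first
come, first served.

There are three things to check.  The sale is incentive compatible
because no buyer can affect what she is offered.  It is feasible
because, in a symmetric environment, it does not matter who holds a
ticket.  For revenue, the key observation is that an agent whose value
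is at least that of a sampled agent $s$ has no reason to pass over the
ticket of $s$ for a lower one.  Hence, if the buyers are at least as
numerous as the sample above every value, then \emph{every ticket is
sold}.  The revenue is then the sum of the printed prices, and there
are no payments to calculate.

The result is a $16$-approximation, for the same environments,
benchmark, and definition of incentive compatibility as
in~\cite{HH11}, and for all $n\geq 2$ and all valuation profiles.  Like
the later proofs, ours changes the mechanism.  Some change is
necessary: the consensus mechanism, as defined in the arXiv version
of~\cite{HH11}, has an unbounded approximation factor
(Appendix~\ref{app:consensus}).

\paragraph{Related Work.}
The benchmark is due to Hartline and Yan~\cite{HY11,DHY15}.  Sampling
followed by profit extraction was introduced for digital goods by Fiat
et al.~\cite{FGHK02}.  The closest work to ours is the biased sampling
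auction of Ha and Hartline~\cite{HH12}, an $11$-approximation, and its
streamlined form by Chen, Gravin, and Lu~\cite{CGL14}, a
$6.51$-approximation with the simplest earlier proof we know.  We take
three ideas from~\cite{HH12}: the biased coin, the gambler's ruin
bound, and the fact that an envy-free outcome stays envy-free on a
subset of the agents.  Beyond these, both papers use the profit
extractor of~\cite{HH11} as a black box, monotonicity and
subadditivity of the benchmark, and a Vickrey auction.  Here the
extractor gives way to a counting argument (Lemma~\ref{l:sellout}),
and the other three to a pairing of two agents (Lemma~\ref{l:pair}).

Devanur, Ha, and Hartline~\cite{DHH13} already treat the service
probabilities of an envy-free outcome as positions to be resold, which
they do by a clinching auction.  Posting offers learned from a
sample~\cite{BBHM08} and selling sequentially at posted
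prices~\cite{CHMS10} are standard techniques.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets out the model, the benchmark, and the
ruin bound.  Section~\ref{sec:PE} analyzes the ticket sale, and
Section~\ref{sec:mechanism} combines it with sampling to prove the
theorem.  These sections rely on no outside result.  The appendices
are not part of the proof; they treat a different timing of the model
and the consensus mechanism.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the setting of~\cite{HH11} and recalls the one
probabilistic fact we need.

\paragraph{Model.}
There are $n\geq 2$ agents with private values $\vals=(v_1,\ldots,v_n)$.
For the analysis only, we number them so that
$v_1\geq\cdots\geq v_n\geq 0$.  An agent $i$ who is served with
probability $x_i$ and pays $p_i$ in expectation has utility
$v_ix_i-p_i$.  A mechanism is \emph{incentive compatible} if truthful
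bidding maximizes this utility whatever the others bid, and
\emph{individually rational} if truthful bidding makes it non-negative.

In a \emph{downward-closed permutation environment}, the sets of agents
that may be served form a random set system.  It is closed under taking
subsets, and its distribution is invariant under permutations of the
agents.  It is drawn after the bids are placed, and the mechanism then
serves one of its sets.  Call $\allocs\in[0,1]^n$ \emph{feasible} if
some randomized rule for choosing this set serves each agent $i$ with
probability $x_i$.  The feasible vectors form a polytope.  By symmetry
and downward closure, \emph{a feasible vector stays feasible when its
coordinates are permuted or some of them are set to zero.}

\paragraph{Revenue Analysis.}
An outcome $(\allocs,\prices)$, with $\allocs$ feasible and
$\prices\geq 0$, is \emph{envy-free} for $\vals$ if
\begin{equation}\label{eq:ef}
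 v_ix_i-p_i\geq 0
 \quad\text{and}\quad
 v_ix_i-p_i\geq v_ix_j-p_j
 \qquad\text{for all $i$ and $j$.}
\end{equation}
Let $\EFO(\vals)$ be the maximum of $\sum_i p_i$ over such
outcomes.\footnote{In~\cite{HH11} the maximum is taken over feasible
$x_1\geq\cdots\geq x_n$, with $x_{n+1}=0$ and
$p_i=\sum_{k\geq i}v_k(x_k-x_{k+1})$.  The two maxima are
equal~\cite{HY11}.  For our theorem it suffices that these outcomes
satisfy~\eqref{eq:ef}.  They do, since
$v_ix_j-p_j=\sum_{k\geq j}(v_i-v_k)(x_k-x_{k+1})$, and the terms are
non-positive for $k<i$ and non-negative for $k\geq i$.}
The benchmark is $\EFO^{(2)}(\vals)=\EFO(v_2,v_2,v_3,\ldots,v_n)$.  For
a set $S$ of agents, $\vals_S$ denotes $\vals$ with the values outside
$S$ replaced by zero.

\paragraph{Biased Sampling.}
We will put each agent in a \emph{sample} $S$ independently with
probability $1/4$, and otherwise in the \emph{market} $M$.

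\begin{definition}
A list of agents is \emph{balanced} if each of its prefixes has at
least as many agents in $M$ as in $S$.  The partition $(M,S)$ is
balanced if the list $1,\ldots,n$ is.
\end{definition}

\begin{lemma}[gambler's ruin, cf.~\cite{HH12}]\label{l:ruin}
Any fixed list of distinct agents is balanced with probability at
least $2/3$.
\end{lemma}

\begin{proof}
Read the list as a walk that steps up at a market agent and down at a
sampled one.  Let $f_t(h)$ be the probability that such a walk, started
at $h\geq -1$, visits $-1$ within $t$ steps.  We claim
$f_t(h)\leq 3^{-h-1}$.  This is clear if $h=-1$ or $t=0$.  Otherwise,
by induction on $t$,
$f_t(h)\leq\frac34\, 3^{-h-2}+\frac14\, 3^{-h}=3^{-h-1}$.  Now take
$h=0$.
\end{proof}

\section{Profit Extraction by Lottery Tickets}
\label{sec:PE}

In this section the partition $(M,S)$ is fixed.  We show how to collect
the envy-free revenue of the sample from the market.

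\begin{definition}[ticket sale]\label{d:sale}
On bids $\vals$:
\begin{enumerate}
\item From $\vals_S$ alone, compute an optimal envy-free outcome
  $(\allocs,\prices)$ for $\vals_S$.  For each $s\in S$ issue one
  \emph{ticket} $s$, which costs $p_s$ and promises service with
  probability $x_s$.
\item Visit the market agents in an order fixed in advance.  Agent $i$
  buys an unsold ticket $s$ that maximizes $v_ix_s-p_s$, provided some
  unsold ticket makes this non-negative.  Ties go to a ticket with the
  largest $v_s$.
\item Serve each buyer with the probability on her ticket.  All other
  agents are rejected and pay nothing.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:ic}
The ticket sale is feasible, incentive compatible, and individually
rational.
\end{lemma}

\begin{proof}
The service probabilities in Step~3 arise from $\allocs$ by zeroing
some coordinates and permuting, so they are feasible.  A sampled agent
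has utility zero whatever she bids.  The tickets available to a market
agent do not depend on her bid, and a truthful bid gets her the best of
them, or nothing if that is better.
\end{proof}

\begin{lemma}\label{l:sellout}
If the partition is balanced, then every ticket is sold and the revenue
is $\EFO(\vals_S)$.
\end{lemma}

\begin{proof}
Suppose ticket $s$ is never sold, and let $i$ be any market agent with
$v_i\geq v_s$.  Ticket $s$ was available to her and
$v_ix_s-p_s\geq v_sx_s-p_s\geq 0$, so she bought some ticket $t\neq s$.
We claim that $v_t\geq v_s$.  Since $s$ and $t$ do not envy each other,
\[
 v_t(x_s-x_t)\;\leq\; p_s-p_t\;\leq\; v_s(x_s-x_t).
\]
If $v_t<v_s$, this forces $x_s\geq x_t$, and hence
$p_s-p_t\leq v_i(x_s-x_t)$.  Then $i$ likes $s$ at least as much as
$t$, and the tie-breaking rule favors $s$, so she would not have
bought $t$.  This proves the claim.

Thus the market agents of value at least $v_s$ hold distinct tickets,
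all issued for sampled agents of value at least $v_s$, and none of them
holds $s$.  The prefix $\{j: v_j\geq v_s\}$ therefore has fewer agents
in $M$ than in $S$, contrary to balance.

The revenue is consequently $\sum_{s\in S}p_s$.  This equals
$\EFO(\vals_S)$, as agents of value zero pay nothing
in~$(\allocs,\prices)$.
\end{proof}

\section{Designed Mechanism}
\label{sec:mechanism}

It remains to draw the partition at random.

\begin{definition}
The \emph{sampled ticket sale}, $\STS$, puts each agent in $S$
independently with probability $1/4$, puts the rest in $M$, and runs
the ticket sale.
\end{definition}

We will collect an agent's share of the benchmark whenever she is
sampled and the partition is balanced.  For every agent but the first,
this happens with constant probability.

\begin{lemma}\label{l:pair}
For every $i\geq 2$, $\Pr[\,i\in S\text{ and $(M,S)$ is balanced}\,]\geq 1/8$.
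\end{lemma}

\begin{proof}
Suppose that $1\in M$, that $i\in S$, and that the other $n-2$ agents,
listed in order, are balanced.  Any prefix containing $i$ also contains
$1$, so the partition is balanced.  The three events are independent,
and by Lemma~\ref{l:ruin} they all occur with probability at least
$\frac34\cdot\frac14\cdot\frac23=\frac18$.
\end{proof}

\begin{theorem}\label{t:main}
In every downward-closed permutation environment, $\STS$ is feasible,
incentive compatible, and individually rational, and on every $\vals$
its expected revenue is at least $\frac1{16}\EFO^{(2)}(\vals)$.  In
particular, it is a $30.4$-approximation to $\EFO^{(2)}(\vals)$.
\end{theorem}

\begin{proof}
The partition does not depend on the bids, so Lemma~\ref{l:ic} gives
the first three properties.

Let $(\allocs^*,\prices^*)$ be an optimal envy-free outcome for
$(v_2,v_2,v_3,\ldots,v_n)$.  Agents $1$ and $2$ have equal values in
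this profile, so after exchanging their outcomes if necessary we have
$p^*_2\geq p^*_1$.  Hence
$\sum_{i\geq 2}p^*_i\geq\frac12\EFO^{(2)}(\vals)$.

If the partition is balanced, then $1\notin S$.  Setting $x^*_j$ and
$p^*_j$ to zero for $j\notin S$ then gives an outcome that
satisfies~\eqref{eq:ef} for $\vals_S$.  By Lemma~\ref{l:sellout}, the
revenue in this case is $\EFO(\vals_S)\geq\sum_{i\in S}p^*_i$.  The
revenue is never negative, so by Lemma~\ref{l:pair} its expectation is
at least
\[
 \sum_{i\geq 2}p^*_i\cdot\Pr[\,i\in S\text{ and $(M,S)$ is balanced}\,]
 \;\geq\;\frac18\sum_{i\geq 2}p^*_i
 \;\geq\;\frac1{16}\EFO^{(2)}(\vals).\qedhere
\]
\end{proof}

\appendix

\section{Revealing the Set System First}
\label{app:timing}

In the model of~\cite{HH11} the agents bid before the set system is
drawn, and the ticket sale uses this.  Ha and Hartline remark that
their mechanisms stay incentive compatible in the opposite order.  For
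completeness we show that the factor $16$ can be had in that order too.
Here we return to their profit extractor and follow their argument; we
claim no simplification of it.

\begin{proposition}
There is a $16$-approximation to $\EFO^{(2)}$ that is incentive
compatible for every realization of the set system.
\end{proposition}

We use two published facts.
\begin{enumerate}
\item (Myerson~\cite{M81}.)  Suppose each agent's probability of
  service $y(z)$ is non-decreasing in her bid $z$.  Then charging
  $\int_0^v(y(v)-y(z))\,dz$ on bid $v$ is incentive compatible and
  individually rational.
\item (Hartline and Yan~\cite{HY11}; see~\cite[Section~3]{DHY15}.)  For
  each profile $u_1\geq\cdots\geq u_n$ there are weights
  $w_1\geq\cdots\geq w_n$, the ironed virtual values, with the following
  property.  Serving a feasible set of maximum weight, with ties broken
  uniformly at random, gives probabilities
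  $x_1\geq\cdots\geq x_n$ with
  $\EFO(\mathbf u)=\sum_k\sum_{j\geq k}u_j(x_j-x_{j+1})$, where
  $x_{n+1}=0$.
\end{enumerate}

\begin{proof}
By the proof of Theorem~\ref{t:main}, it suffices to replace the ticket
sale by a rule that has the stated incentive property and earns at
least $\EFO(\vals_S)$ on balanced partitions.

Let $\mathbf u$ be $\vals_S$ in sorted order.  Reject everyone unless,
for each $j$, the $j$th highest market bid is at least $u_j$, where
missing bids count as zero.  If this test is passed, rank the market by
bid, with ties in a fixed order, and rank the sample last.  Give the
agent of rank $k$ weight $w_k$.  Choose a feasible set of maximum
weight, breaking ties by a uniformly random order on sets of agents
drawn in advance, and serve its members in $M$.

Fix the set system and the random order, and let a winner raise her
bid.  The test is still passed.  Each time she overtakes an agent, the
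two exchange weights.  No set containing her loses weight and no other
set gains weight, so she still wins.  The first fact therefore supplies
payments for each realization.

On a balanced partition the test is passed.  By symmetry, the market
agent of rank $k$ is then served with probability $x_k$, and her value
$v$ is at least $u_k$.  If she bids $z<u_j$, either the test fails or
her rank exceeds $j$, so her overall probability of service $y(z)$ is
at most $x_{j+1}$.  Thus
$x_k-y(z)\geq\sum_{j\geq k:\,u_j>z}(x_j-x_{j+1})$ for $0\leq z\leq v$.
Integrating shows that her expected payment is at least
$\sum_{j\geq k}u_j(x_j-x_{j+1})$.  Since $u_k=0$ for $k>|M|$, these
bounds sum to $\EFO(\mathbf u)=\EFO(\vals_S)$.
\end{proof}

\section{The Consensus Mechanism}
\label{app:consensus}

Theorem~3 and Corollary~1 of~\cite{HH11} state the approximation bound
for a particular mechanism, $\CCEPE$.  This appendix explains why we
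prove the bound for a different one.  Notation and numbering are those
of the arXiv version; we make no claim about the journal version.

The mechanism mixes a Vickrey auction with a consensus auction.  The
latter can serve agent $i$ only if the profile estimated from
$\vals_{-i,j}$ is the same for all $j\neq i$ (Definitions~2, 5, and~8
there).  We use the parameters of Corollary~1: $c=1.666$,
$\alpha=2.734$, and $m=12$.

\begin{proposition}
So defined, $\CCEPE$ is not a constant approximation to $\EFO^{(2)}$,
even when every set of agents is feasible.
\end{proposition}

\begin{proof}
Fix the shared randomness $\sigma$.  Let $g$ be the least number of the
form $c^{\sigma+d}$, $d\in\mathbb Z$, that exceeds $m-1$, and let
$k=\lceil g\rceil\leq\lceil c(m-1)\rceil=19$.  The estimate retains a
level $\alpha^\ell$ exactly when at least $k$ bids reach that level.
The point of the highest retained level has the largest slope from the
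origin, so it lies on the estimated revenue curve.  Hence the top entry
of the estimated profile is the $k$th highest bid, rounded down to a
power of $\alpha$.

Take $\vals=(\alpha^{20},\alpha^{19},\ldots,\alpha,1,1,\ldots,1)$ with
$n\geq 22$.  Delete any agent $i$ and let $b_1\geq b_2\geq\cdots$ be
the remaining bids; the first twenty are distinct powers of $\alpha$.
If the lowest of the remaining bids is also deleted, the top entry of
the estimate is $b_k$.  If the highest is deleted instead, it is
$b_{k+1}<b_k$.  So, for every $\sigma$, every agent fails the
cross-check.  Only the Vickrey auction earns anything, and it earns
$\alpha^{19}$.  But $\EFO^{(2)}(\vals)\geq n$, as one may serve
everyone at price $1$.
\end{proof}

The step that fails is in the proof of Lemma~6 of~\cite{HH11}.  It
assumes that the highest relevant level is retained under the same
$\sigma$ and the same deletions that make a lower level relevant.

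\end{document}
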